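\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\title{A short proof of the almost sure convergence\\ of the critical points of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $P_n$ be the monic polynomial whose roots are the first $n$ terms of an i.i.d.\ sequence with law $\mu$ on $\mathbb C$. Angst, Malicet and Poly \cite{AMP} proved that, whatever $\mu$, the empirical measure of the critical points of $P_n$ converges weakly to $\mu$ almost surely. This note gives a short and elementary proof of their theorem. An integration by parts bounds the discrepancy between roots and critical points in terms of the area of the set where $|P_n'/P_n|\leq 1$. A counting argument, applied to a Poisson number of roots, shows that this area tends to zero locally.
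\end{abstract}

\section{Introduction and main result}

Fix a probability measure $\mu$ on $\mathbb C$ and independent random variables $Z_1,Z_2,\ldots$ with law $\mu$. For $n\geq 2$, put
\[
P_n(X):=\prod_{k=1}^n (X-Z_k),\qquad
\mu_n:=\frac1n\sum_{k=1}^n\delta_{Z_k},\qquad
\nu_n:=\frac1{n-1}\sum_{j=1}^{n-1}\delta_{W_j},
\]
where $W_1,\ldots,W_{n-1}$ are the zeros of $P_n'$, repeated according to multiplicity. Pemantle and Rivin \cite{PR} conjectured that $\nu_n$ approaches $\mu$, and proved it when $\mu$ has finite $1$-energy. Subramanian \cite{Sub} treated measures on the unit circle, and Kabluchko \cite{Kab} obtained convergence in probability for every $\mu$. The almost sure statement, which is the subject of this note, is due to Angst, Malicet and Poly.

\begin{thm}[Theorem 1.2 of \cite{AMP}]\label{thm.main}
For every probability measure $\mu$ on $\mathbb C$, almost surely, $\nu_n$ converges weakly to $\mu$ as $n\to\infty$.
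\end{thm}

The proof in \cite{AMP} has an analytic part and a probabilistic part, both concerned with the logarithmic derivative
\[
S_n(z):=\frac{P_n'(z)}{P_n(z)}=\sum_{k=1}^n\frac1{z-Z_k}.
\]
The analytic part bounds $S_n$ on generic circles, applies Jensen's formula after a generic M\"obius transformation, and identifies the cluster values of $(\nu_n)$ on the Riemann sphere from the resulting one-sided inequalities. The probabilistic part is a multidimensional Kolmogorov--Rogozin inequality. It is derived from Esseen's inequality, an estimate on characteristic functions and a reduction from complex to real vectors.

Later papers prove more, as they deal with higher derivatives. Michelen and Vu \cite{MV} treat every fixed order, using both parts of \cite{AMP}. Angst, Nguyen and Poly \cite{ANP} use the analytic part to reach the order $o(n/\log n)$ for a large class of measures. Zhu \cite{Zhu} reaches the order $o(n)$ for all measures, by distinguishing whether $\mu$ is carried by a polar set, and using compactness of subharmonic functions and Vapnik--Chervonenkis bounds. Jalowy \cite{Jal} gives another approach, through Stieltjes transforms, under logarithmic moment assumptions on $\mu$.

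\medskip
The proof below replaces each of the two parts by a direct computation. On the analytic side, we start from Kabluchko's expression of the discrepancy between roots and critical points as an integral of $\log|S_n|$. The difficulty, both in \cite{Kab} and in \cite{AMP}, comes from the negative part of this logarithm. We do not estimate the negative part itself, but its gradient. The gradient vanishes where $|S_n|>1$. Elsewhere it is controlled by $S_n'/S_n$, which is a sum of $2n-1$ Cauchy kernels and is thus easy to integrate wherever the critical points lie. This yields an inequality valid for every polynomial, and leaves us to show that the set $\{|S_n|\leq1\}$ has small area.

For this we keep a key idea of \cite{AMP}: evaluate $S_n$ at three points at once, so that the Borel--Cantelli lemma applies. We obtain the required bound by counting, without Fourier analysis. If the three values are small and the other data are frozen, then the numbers of roots in three small regions are determined up to a bounded error. When the degree is a Poisson variable of mean $t$, these three numbers are independent, and each takes a prescribed value with probability $O(t^{-1/2})$.

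\medskip
Section \ref{sec.two} disposes of measures carried by at most two points. Sections \ref{sec.count} and \ref{sec.area} contain the probabilistic and the analytic estimate, and Section \ref{sec.end} combines them. No result from the papers above is used. Besides textbook measure theory and probability, we only need the identity $\Delta\log|\cdot-w|=2\pi\delta_w$. The notation is as follows.
\begin{itemize}
\item $\lambda$ is the Lebesgue measure on $\mathbb C$, and $\mathbb N=\{0,1,2,\ldots\}$.
\item $\log^+x:=\max(\log x,0)$ and $\log^-x:=\max(-\log x,0)$.
\item The modulus of a rational function at a pole is $+\infty$.
\item A \emph{test function} is a compactly supported $C^2$ function $\varphi:\mathbb C\to\mathbb R$.
\end{itemize}

\section{Proof of the main result}

We shall prove that, almost surely, every test function $\varphi$ satisfies
\begin{equation}\label{eq.goal}
\sum_{j=1}^{n-1}\varphi(W_j)-\sum_{k=1}^n\varphi(Z_k)=o(n).
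\end{equation}
This is enough. By the strong law of large numbers, $\mu_n\to\mu$ weakly almost surely, so \eqref{eq.goal} gives $\int\varphi\,d\nu_n\to\int\varphi\,d\mu$ for all test functions. Since $\nu_n$ and $\mu$ are probability measures, this implies weak convergence.

\subsection{The case of a measure carried by two points}\label{sec.two}

A root of multiplicity $m$ is a critical point of multiplicity $m-1$. If the support of $\mu$ has at most two points, all the terms in \eqref{eq.goal} therefore cancel except at most three, and \eqref{eq.goal} holds. From now on, we assume that the support of $\mu$ contains three distinct points $a_1,a_2,a_3$.

\subsection{An anti-concentration estimate by counting}\label{sec.count}

\begin{prop}\label{prop.count}
Let $z_1,z_2,z_3$ be distinct complex numbers, none of which is an atom of $\mu$ or one of the $a_j$. Then
\[
\sum_{n}\mathbb P\big(|S_n(z_i)|\leq1\ \text{for } i=1,2,3\big)<\infty .
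\]
\end{prop}

\begin{rmk}
This expresses the transience of a three-dimensional random walk, a classical phenomenon \cite{CF}. For $\mu$ with infinite support, the estimate appears in \cite{AMP}, and only the proof differs here. Our counting is in the spirit of Erd\H{o}s's treatment of the Littlewood--Offord problem \cite{Erd}. Poissonization is a traditional tool for concentration functions, see e.g.\ \cite{LeCam}.
\end{rmk}

\begin{proof}[Proof of Proposition \ref{prop.count}]
For $w\notin\{z_1,z_2,z_3\}$ and $n\in\mathbb N$, set
\[
f(w):=\Big(\frac1{z_1-w},\frac1{z_2-w},\frac1{z_3-w}\Big),\qquad
V_n:=\sum_{k=1}^nf(Z_k)=\big(S_n(z_1),S_n(z_2),S_n(z_3)\big).
\]
The vectors $e_j:=f(a_j)$ form a basis of $\mathbb C^3$, because a nontrivial combination $\sum_{j=1}^3c_j/(z-a_j)$ has at most two zeros in $\mathbb C$. Equip $\mathbb C^3$ with the norm $\|\sum_jc_je_j\|:=\sum_j|c_j|$. It suffices to show that $\sum_n\mathbb P(\|V_n\|\leq R)<\infty$ for each $R>0$. The sets
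\[
D_j:=\{w:\|f(w)-e_j\|<1/2\},\qquad j=1,2,3,
\]
are disjoint, and $p_j:=\mu(D_j)>0$ since $D_j$ is an open neighborhood of $a_j$.

\smallskip
\emph{Counting.} Given $v\in\mathbb C^3$ and three sequences $(\xi_{j,l})_{l\geq1}$ with $\xi_{j,l}\in D_j$, define
\[
F(m):=v+\sum_{j=1}^3\sum_{l=1}^{m_j}f(\xi_{j,l}),\qquad m=(m_1,m_2,m_3)\in\mathbb N^3 .
\]
The difference $F(m)-F(m')$ consists of $\sum_j|m_j-m_j'|$ terms $\pm f(\xi_{j,l})$. Replacing each $f(\xi_{j,l})$ by $e_j$ costs at most $1/2$ per term and produces $\sum_j(m_j-m_j')e_j$. Hence
\[
\|F(m)-F(m')\|\geq\frac12\sum_{j=1}^3|m_j-m_j'| .
\]
Two solutions of $\|F(m)\|\leq R$ thus differ by at most $4R$ in each coordinate. So there are at most $(4R+1)^3$ solutions, whatever $v$ and the $\xi_{j,l}$.

\smallskip
\emph{Poissonization.} Let $N(t)$ be a Poisson variable of mean $t>0$, independent of $(Z_k)$. Sort $Z_1,\ldots,Z_{N(t)}$ according to whether they fall in $D_1$, $D_2$, $D_3$ or elsewhere. By the splitting property of the Poisson law, the four groups are independent, and the group in $D_j$ is a sample from $\mu(\,\cdot\,|D_j)$ whose size is Poisson with mean $p_jt$. In other words, $V_{N(t)}$ has the law of $F(N_1,N_2,N_3)$, where $N_j$ is Poisson with mean $p_jt$, each $\xi_{j,l}$ has law $\mu(\,\cdot\,|D_j)$, $v$ is the contribution of the fourth group, and all these variables are independent.

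A Poisson variable of mean $s$ takes any given value with probability at most $s^{-1/2}$.\footnote{This is trivial for $s\leq1$. For $s>1$ the most likely value is $k=\lfloor s\rfloor$, and Stirling's inequality gives $e^{-s}s^k/k!\leq e^{-k}k^k/k!\leq(2\pi k)^{-1/2}\leq s^{-1/2}$.} Conditioning on $v$ and the $\xi_{j,l}$, we get from the counting step that
\[
\mathbb P\big(\|V_{N(t)}\|\leq R\big)\leq\frac{(4R+1)^3}{\sqrt{p_1p_2p_3}}\;t^{-3/2}.
\]
Finally, $\int_0^\infty\mathbb P(N(t)=n)\,dt=\int_0^\infty e^{-t}t^n/n!\,dt=1$ for every $n$, so that
\[
\sum_{n\geq0}\mathbb P(\|V_n\|\leq R)=\int_0^\infty\mathbb P\big(\|V_{N(t)}\|\leq R\big)\,dt<\infty. \qedhere
\]
\end{proof}

\subsection{An area estimate involving the logarithmic derivative}\label{sec.area}

The next statement is deterministic and makes no assumption on the location of the roots.

\begin{prop}\label{prop.area}
Let $\varphi$ be a test function with support $K$. There is a constant $C_\varphi$ with the following property. If $P$ is a polynomial of degree $n\geq2$, with roots $\zeta_1,\ldots,\zeta_n$, critical points $\rho_1,\ldots,\rho_{n-1}$ and logarithmic derivative $S=P'/P$, then
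\[
\bigg|\sum_{j=1}^{n-1}\varphi(\rho_j)-\sum_{k=1}^n\varphi(\zeta_k)\bigg|
\leq C_\varphi\Big(\log n+n\sqrt{\lambda(B)}\Big),
\qquad B:=\{z\in K:|S(z)|\leq1\}.
\]
\end{prop}

\begin{proof}
Among Borel sets $E$ of given area, $\int_E|z-w|^{-1}d\lambda(z)$ is largest for the disk centered at $w$, where it equals $2\sqrt{\pi\lambda(E)}$. Since
\[
S(z)=\sum_{k=1}^n\frac1{z-\zeta_k},\qquad
\frac{S'(z)}{S(z)}=\frac{P''(z)}{P'(z)}-\frac{P'(z)}{P(z)}=\sum_{j=1}^{n-1}\frac1{z-\rho_j}-\sum_{k=1}^n\frac1{z-\zeta_k},
\]
it follows that, for every Borel set $E$,
\begin{equation}\label{eq.kernel}
\int_E|S|\,d\lambda\leq2n\sqrt{\pi\lambda(E)},\qquad
\int_E|S'/S|\,d\lambda\leq4n\sqrt{\pi\lambda(E)}.
\end{equation}
As in \cite{Kab}, the identity $\Delta\log|\cdot-w|=2\pi\delta_w$, applied to the linear factors of $P'$ and $P$, gives
\[
2\pi\bigg(\sum_{j=1}^{n-1}\varphi(\rho_j)-\sum_{k=1}^n\varphi(\zeta_k)\bigg)
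=\int\log^+|S|\,\Delta\varphi\,d\lambda-\int\log^-|S|\,\Delta\varphi\,d\lambda .
\]
For the first integral we use $\log^+x\leq\log n+x/n$ and \eqref{eq.kernel} (compare \cite[Lemma 2.1]{Zhu}):
\[
\bigg|\int\log^+|S|\,\Delta\varphi\,d\lambda\bigg|\leq\|\Delta\varphi\|_\infty\Big(\lambda(K)\log n+2\sqrt{\pi\lambda(K)}\Big).
\]

For the second, put $h:=\log^-|S|$. This function vanishes on the open set $\{|S|>1\}$, which contains the poles of $S$, and it is locally Lipschitz away from the finitely many zeros of $S$. As $|\nabla\log|S||=|S'/S|$ and $x\mapsto\max(-x,0)$ is $1$-Lipschitz, we have
\[
|\nabla h|\leq|S'/S|\,\mathbf 1_{\{|S|\leq1\}}\quad\text{almost everywhere.}
\]
Both $h$ and $\nabla h$ are locally integrable. We may therefore integrate by parts along the horizontal and vertical lines that avoid the zeros of $S$, and apply Fubini's theorem. By \eqref{eq.kernel},
\[
\bigg|\int h\,\Delta\varphi\,d\lambda\bigg|=\bigg|\int\nabla h\cdot\nabla\varphi\,d\lambda\bigg|
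\leq\|\nabla\varphi\|_\infty\int_B|S'/S|\,d\lambda\leq4n\|\nabla\varphi\|_\infty\sqrt{\pi\lambda(B)}.
\]
Adding the two bounds proves the proposition.
\end{proof}

\subsection{Proof in the general case}\label{sec.end}

Let $B_n:=\{z\in\mathbb C:|S_n(z)|\leq1\}$. Since $\mu$ has at most countably many atoms, Proposition \ref{prop.count} applies to $\lambda^{\otimes3}$-almost every triple $(z_1,z_2,z_3)$. By the Borel--Cantelli lemma, such a triple almost surely belongs to only finitely many of the sets $B_n\times B_n\times B_n$. By Fubini's theorem, there is then an event of probability one on which
\[
\mathbf 1_{B_n}(z_1)\mathbf 1_{B_n}(z_2)\mathbf 1_{B_n}(z_3)\longrightarrow0\quad\text{for $\lambda^{\otimes 3}$-almost every }(z_1,z_2,z_3).
\]
On this event, dominated convergence shows that, for every compact set $K$,
\[
\lambda(B_n\cap K)^3=\int_{K^3}\mathbf 1_{B_n}(z_1)\mathbf 1_{B_n}(z_2)\mathbf 1_{B_n}(z_3)\,d\lambda^{\otimes3}\longrightarrow0 .
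\]
Proposition \ref{prop.area} now gives \eqref{eq.goal} for all test functions simultaneously, and Theorem \ref{thm.main} is proved. \qed

\medskip
\noindent
We end with two comments on the scope of the argument.
\begin{enumerate}
\item Proposition \ref{prop.area} is a criterion for any sequence of polynomials of growing degree whose roots have a limiting distribution. The critical points have the same limit as soon as the set where the logarithmic derivative has modulus at most $1$ locally has area tending to zero. The example $P(X)=X^n-1$ shows that the area term cannot be dropped.
\item By \eqref{eq.kernel} with $n=1$ and Fubini's theorem, $1/(z-Z_1)$ is integrable for almost every $z$, so that $S_n(z)/n\to\int(z-w)^{-1}d\mu(w)$ almost surely. If this limit is nonzero almost everywhere, the law of large numbers can replace Proposition \ref{prop.count}. The counting argument is needed only when the limit vanishes on a set of positive area, as it does for the uniform measure on a circle.
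\end{enumerate}

\end{document}
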